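\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Problem}[Definition]{Problem}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\Bbbk}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\val}{val}
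\DeclareMathOperator{\Supp}{Supp}

\title{Consistency equations for arbitrary twisted generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16S35; 16W50; 17B35}
\keywords{Twisted generalized Weyl algebra; consistency equations; crossed product}

\begin{document}
\begin{abstract}
We determine when an arbitrary twisted generalized Weyl algebra contains its base ring, solving a problem of Hartwig and Serganova. The answer is a system of equations, one for each finite set of at least two indices, and none of them is redundant. We show that these equations hold exactly when the Mazorchuk--Turowska equation can be solved by square roots of the given data, and deduce that every consistent algebra embeds in a crossed product. Finally, we give a necessary and sufficient condition for a twisted generalized Weyl algebra to be nonzero.
\end{abstract}
\maketitle

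\section{Introduction}

A twisted generalized Weyl (TGW) algebra is built from an algebra $R$, commuting automorphisms $\si_i$, central elements $t_i$ and scalars $\mu_{ij}$. The construction is due to Mazorchuk and Turowska \cite{MT99,MT02} and extends that of Bavula \cite{Bav}. It accounts for multiparameter quantized Weyl algebras \cite{MT02}, Mickelsson step algebras \cite{MPT}, certain primitive quotients of enveloping algebras \cite{HS16} and the Clifford and Weyl superalgebras \cite{HS18}.

The first question about such a presentation is whether it is \emph{consistent}, that is, whether $R$ embeds in the algebra. Mazorchuk and Turowska found a binary equation which has to be satisfied. Futorny and Hartwig \cite{FH} found a ternary one, and proved that the two together characterize consistency if no $t_i$ is a zero-divisor. This hypothesis excludes the finite-dimensional primitive quotients and the Clifford superalgebras. Hartwig and Serganova asked for a criterion without it \cite[Problem~6.2]{HS18}, and the question is also raised in \cite{HS16,HR}. In this generality it was not known whether the two equations are necessary, nor whether they are sufficient \cite[Rem.~3.5]{HS18}.

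In this paper we solve the problem. With no hypothesis on $R$, $\si$ or $t$, a TGW algebra is consistent if and only if
\begin{equation}\label{eq:C}\tag{$\mathrm{C}_S$}
\Big(\prod_{i\in S}\si_i\Big)\Big(\prod_{i\in S}t_i\Big)
=\prod_{\substack{i,j\in S\\ i\neq j}}\mu_{ij}\cdot\prod_{i\in S}\si_i(t_i)
\end{equation}
for every finite set $S$ of at least two indices. For $|S|=2$ this is the equation of Mazorchuk and Turowska. In rank $n$ there are $2^n-n-1$ equations and none can be omitted. The equations of \cite{FH} turn out to be neither necessary nor sufficient in general. The whole system has a simple meaning: it says that the binary equation can be solved by square roots of the $t_i$ in an extension of $R$.

The paper is organized as follows. Section \ref{sec:tgwa} contains the definitions and translates monomials into lattice paths. In Section \ref{sec:weights} we attach a value to every loop in a weighted lattice and prove that it is compatible with the TGW relations. This is the main step. The difficulty is that no factor may be cancelled, and we overcome it by an identity for finite posets. In Section \ref{sec:main} we prove the criterion (Theorem \ref{thm:main}) and embed every consistent TGW algebra in a crossed product (Theorem \ref{thm:embedding}). We also describe the graded support, which was done for one family in \cite[Sec.~4.3]{HS18}. Section \ref{sec:sharp} shows that the equations are independent, and that those with $|S|\le 3$ suffice over reduced rings. In Section \ref{sec:nontrivial} we decide when a TGW algebra, consistent or not, is nonzero. Some open problems are listed at the end.

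When the $t_i$ are not zero-divisors, an embedding in a crossed product was obtained in \cite{FH} by inverting them. In rank two over $\mathbb{C}[u]$, Hartwig \cite{H17} chose square roots of solutions of the binary equation pointwise and used them to construct representations by difference operators. Reading the consistency equations on a lattice is an idea from \cite{H16,HR}. For colored posets and their lattices of order ideals see \cite{Don}. No result of these papers is needed in our proofs.

\subsection*{Notation}
We work over a commutative ring $\K$. Algebras are associative and unital, ideals are two-sided, and $Z(R)$ is the center of $R$. We fix a totally ordered index set $I$ and let $L=\Z I$ be the free abelian group with basis $\{\Be_i\}_{i\in I}$. The coordinatewise maximum and minimum in $L$ are denoted $\vee$ (join) and $\wedge$. For a finite set $S\subseteq I$ we put $\Be_S=\sum_{i\in S}\Be_i$.

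\section{Twisted generalized Weyl algebras}\label{sec:tgwa}

\subsection{Definitions}

\begin{Definition}[TGW datum]
A \emph{TGW datum} $(R,\si,t)$ consists of a $\K$-algebra $R$, commuting $\K$-algebra automorphisms $\si_i$ of $R$, and elements $t_i\in Z(R)$, for $i\in I$. It is \emph{regular} if no $t_i$ is a zero-divisor.
\end{Definition}

We write $\si_g=\prod\si_i^{g_i}$ for $g\in L$. Fix scalars $\mu_{ij}\in\K^\times$ for $i\neq j$.

\begin{Definition}[TGW algebra]
Let $\CC$ be the ring obtained from $R$ by adjoining generators $X_i,Y_i$ $(i\in I)$ subject to
\begin{subequations}\label{eq:rels}
\begin{gather}
X_ir=\si_i(r)X_i,\qquad Y_ir=\si_i^{-1}(r)Y_i\qquad(r\in R),\label{eq:rel1}\\
Y_iX_i=t_i,\qquad X_iY_i=\si_i(t_i),\label{eq:rel2}\\
X_iY_j=\mu_{ij}Y_jX_i\qquad(i\neq j).\label{eq:rel3}
\end{gather}
\end{subequations}
It is $L$-graded by $\deg X_i=\Be_i=-\deg Y_i$ and $\deg R=0$. If $\CI$ is the largest graded ideal with $\CI_0=0$, the \emph{TGW algebra} is $\CA=\CA_\mu(R,\si,t)=\CC/\CI$.
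\end{Definition}

The canonical map $\rho:R\to\CC$ has the same kernel as $R\to\CA$. The datum is \emph{$\mu$-consistent}, and $\CA$ is \emph{consistent}, if this kernel is zero. The regular case is known.

\begin{Theorem}[\cite{FH}]\label{thm:FH}
A regular TGW datum is $\mu$-consistent if and only if, for all distinct $i,j,k$,
\begin{subequations}\label{eq:FH}
\begin{align}
\si_i\si_j(t_it_j)&=\mu_{ij}\mu_{ji}\si_i(t_i)\si_j(t_j),\label{eq:FH2}\\
\si_j\si_k(t_i)\,t_i&=\si_j(t_i)\si_k(t_i).\label{eq:FH3}
\end{align}
\end{subequations}
\end{Theorem}

\subsection{Monomials and paths}

For $p\in L$ and $i\in I$, the \emph{edge} $(p,i)$ joins $p$ to $p+\Be_i$ and has \emph{color} $i$. A \emph{path} is a finite sequence of points of $L$ in which consecutive points are joined by an edge. Each step of a path goes \emph{up} or \emph{down}. To a \emph{monic monomial}, that is, a word $Z_N\cdots Z_1$ in the letters $X_i,Y_i$, we attach the path $0,\ \deg Z_1,\ \deg(Z_2Z_1),\ \ldots$.

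\begin{Definition}[Flips and cancellations]
Let $x,z,y$ be consecutive points of a path.
\begin{enumerate}[{\rm (i)}]
\item If $y-x=\Be_i-\Be_j$ with $i\neq j$, then $z$ is one of $x\wedge y$ and $x\vee y$. A \emph{flip} replaces it by the other.
\item If $y=x$, a \emph{cancellation} replaces $x,z,x$ by $x$. We call $z$ a \emph{peak} if $z>x$ and a \emph{valley} if $z<x$.
\end{enumerate}
\end{Definition}

Flips correspond to \eqref{eq:rel3} and cancellations to \eqref{eq:rel2}. The following is a form of the usual spanning lemma \cite[Lem.~3.2]{H06}.

\begin{Lemma}\label{lem:shortest}
Flips and cancellations transform any path into a shortest path with the same endpoints. Hence $\CC_g$ is spanned over $R$ by the monic monomials of the shortest paths from $0$ to $g$. In particular $\CC_0=\rho(R)$.
\end{Lemma}

\begin{proof}
If a path is not shortest, it has a segment whose first and last steps are opposite and of the same color $i$. Take such a segment of minimal length. Its interior has no step of color $i$, and no color occurs there in both directions. Suppose the first step goes up, the other case being symmetric. By flips, move the interior down steps to the front of the segment, and then move the last step in front of the interior up steps. This creates a peak, which we cancel. Now use induction on the length.
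\end{proof}

\section{Balanced weights on the lattice}\label{sec:weights}

Let $\Lambda$ be a commutative ring. A \emph{weight system} assigns an element $\om_i(p)\in\Lambda$ to each edge $(p,i)$.

\begin{Definition}[Balanced system]
A weight system is \emph{balanced} if for all $p\in L$ and all finite $S\subseteq I$,
\begin{equation}\label{eq:B}\tag{$\mathrm{B}_S$}
\prod_{i\in S}\om_i(p)=\prod_{i\in S}\om_i(p+\Be_S-\Be_i).
\end{equation}
\end{Definition}

The points $p+\Be_J$, $J\subseteq S$, are the vertices of a cube. Equation \eqref{eq:B} says that the edges at its lowest vertex and the edges at its highest vertex have the same product. Throughout this section $\om$ is balanced.

\subsection{Colored posets}

A \emph{colored poset} is a finite poset $P$ with a map $c:P\to I$ such that elements of the same color are comparable. Subsets carry the induced structure. For $k\in P$ and $J\subseteq P$ we write $\om_k=\om_{c(k)}$, $\Be_k=\Be_{c(k)}$ and $\Be_J=\sum_{k\in J}\Be_k$. Put
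\[
\lfloor P\rfloor_p=\prod_{k\in P}\om_k(p+\Be_{P_{<k}}),\qquad
\lceil P\rceil_p=\prod_{k\in P}\om_k(p+\Be_{P\setminus P_{\ge k}}).
\]

\begin{Lemma}\label{lem:poset}
Let $P$ be a colored poset and $p\in L$.
\begin{enumerate}[{\rm (a)}]
\item $\lfloor P\rfloor_p=\lceil P\rceil_p$. We denote this element by $[P]_p$.
\item If the color $i$ does not occur in $P$, then $\om_i(p)[P]_p=\om_i(p+\Be_P)[P]_{p+\Be_i}$.
\item If $D$ is an order ideal of $P$, then $[P\setminus D]_{p+\Be_D}$ divides $[P]_p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We use induction on $|P|$, for all $p$ at once. If $P$ is an antichain, its colors are distinct and the claim is \eqref{eq:B}. Otherwise choose a minimal element $h$ which is not maximal, and put $Q=P\setminus P_{\ge h}$. This is an order ideal whose elements are incomparable with $h$, and $Q\cup\{h\}\neq P$. The induction hypothesis for $Q\cup\{h\}$ and for $Q$ gives
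\[
\om_h(p)\lfloor Q\rfloor_p=\om_h(p+\Be_Q)\lceil Q\rceil_{p+\Be_h}=\om_h(p+\Be_Q)\lfloor Q\rfloor_{p+\Be_h}.
\]
Multiplying by $\prod_{k>h}\om_k(p+\Be_{P_{<k}})$ we get
\[
\lfloor P\rfloor_p=\om_h(p+\Be_Q)\lfloor P\setminus\{h\}\rfloor_{p+\Be_h}.
\]
Since $h$ is minimal, it lies in $P\setminus P_{\ge k}$ for all $k\neq h$, so
\[
\lceil P\rceil_p=\om_h(p+\Be_Q)\lceil P\setminus\{h\}\rceil_{p+\Be_h}.
\]
The right hand sides agree by induction.

(b) Apply (a) to the disjoint union of $P$ and a point of color $i$.

(c) The factors of $\lceil P\rceil_p$ with $k\notin D$ have product $\lceil P\setminus D\rceil_{p+\Be_D}$.
\end{proof}

\begin{Lemma}\label{lem:modular}
Let $Q$ be a colored poset in which the color $i$ does not occur. Suppose $Q=E\cup F$ for order ideals $E,F$, and put $D=E\cap F$. Then
\[
\om_i(p+\Be_E)\,\om_i(p+\Be_F)\,[Q]_{p+\Be_i}=\om_i(p)\,\om_i(p+\Be_D)\,[Q]_p.
\]
\end{Lemma}

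\begin{proof}
Put $p'=p+\Be_D$. No element of $E\setminus D$ is comparable with an element of $F\setminus D$, so $[Q\setminus D]_x=[E\setminus D]_x[F\setminus D]_x$ for all $x\in L$. Apply Lemma \ref{lem:poset}(b) at $p'$, first to $E\setminus D$ and $F\setminus D$, and then to $Q\setminus D$. This gives
\begin{align*}
\om_i(p+\Be_E)\,\om_i(p+\Be_F)\,[Q\setminus D]_{p'+\Be_i}
&=\om_i(p')^2\,[Q\setminus D]_{p'}\\
&=\om_i(p')\,\om_i(p+\Be_Q)\,[Q\setminus D]_{p'+\Be_i}.
\end{align*}
By Lemma \ref{lem:poset}(c), the equality of the outer terms remains true with $[Q]_{p+\Be_i}$ in place of $[Q\setminus D]_{p'+\Be_i}$. Finally $\om_i(p+\Be_Q)[Q]_{p+\Be_i}=\om_i(p)[Q]_p$ by Lemma \ref{lem:poset}(b).
\end{proof}

\subsection{The value of a loop}

A \emph{loop} is a closed path. We regard its times as cyclically ordered, so flips and cancellations may be applied at any of its points. A \emph{wall} of color $i$ is a hyperplane $x_i=m+\frac12$ with $m\in\Z$, and the points with $x_i\le m$ are \emph{under} it. Each edge crosses exactly one wall.

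\begin{Definition}[Dips and values]
Let $\ga$ be a loop and $k$ a wall of color $i$ crossed by $\ga$. A \emph{dip under $k$} is a maximal arc of consecutive times during which $\ga$ is under $k$. The \emph{join} of the dip is the join $x$ of the points visited during it, and its \emph{weight} is $\om_i(x)$. The \emph{value} $\val(\ga)$ is the product of the weights of all dips under all walls crossed by $\ga$.
\end{Definition}

A constant loop has value $1$. The value does not depend on the starting point or the direction of the loop. The number of dips of color $i$ is half the number of steps of color $i$.

\begin{Proposition}\label{prp:loops}
\begin{enumerate}[{\rm (a)}]
\item A flip does not change the value of a loop.
\item If $\ga'$ is obtained from $\ga$ by a cancellation along the edge $(p,i)$, then $\val(\ga)=\om_i(p)\val(\ga')$.
\item If $\ga_1,\ga_2$ start at the same point, their concatenation has value $\val(\ga_1)\val(\ga_2)$.
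\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Let the flip take place at $x,z,y$. In one order or the other, the two steps go down through a wall $k$ and up through a wall $l$. A dip under any other wall contains all three times or none of them, and $z\le x\vee y$ does not affect its join. One dip under $k$ begins with $y$ in one loop and with $x\wedge y,\,y$ in the other. One dip under $l$ ends with $x$ in one loop and with $x,\,x\wedge y$ in the other. Their joins are unchanged, and the remaining dips do not involve $z$.

(b) Let $h$ be the wall crossed by $(p,i)$. If $\ga'$ is constant, then $\ga$ has a single dip, of weight $\om_i(p)$. So assume that $\ga'$ is not constant.

Suppose first that a valley is cancelled. The valley by itself is a dip under $h$ of weight $\om_i(p)$. Any other dip which contains it also contains the two neighboring visits to $p+\Be_i$, so its join is unchanged. This proves the claim for valleys.

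Now suppose that $\ga'$ is at $p$ at time $0$ and that $\ga$ arises by inserting $p,\,p+\Be_i,\,p$ there. The dips of $\ga'$ which do not contain time $0$ reappear unchanged in $\ga$. Every other dip of $\ga$ contains one of the two visits to $p$ next to the peak. We compare the remaining factors of $\val(\ga')$ and $\val(\ga)$.

Let $P$ be the set of walls which are crossed by $\ga'$ and have $p$ under them. Traversing $\ga'$ forwards from time $0$, we order $P$ by the time of first crossing. Traversing it backwards gives a second total order. Let $P_k^+$ and $P_k^-$ be the sets of predecessors of $k$ in these two orders. Declare $k<l$ if $k$ precedes $l$ in both. Parallel walls are ordered by height in both orders, so $P$ is a colored poset. The sets $P_k^\pm$ are order ideals, and
\[
P_k^+\cap P_k^-=P_{<k},\qquad P_k^+\cup P_k^-=P\setminus P_{\ge k}.
\]
The dips of $\ga'$ which contain time $0$ correspond bijectively to the walls $k\in P$. The forward and backward parts of the dip under $k$ have joins $p+\Be_{P_k^+}$ and $p+\Be_{P_k^-}$. Hence the whole dip has join $p+\Be_{P\setminus P_{\ge k}}$, and these dips contribute $\lceil P\rceil_p=[P]_p$ to $\val(\ga')$.

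Put $P'=P\setminus\{h\}$. For $k\in P'$ the corresponding dip of $\ga$ also contains the peak. An order ideal of $P$ contains a wall of color $i$ only if it contains $h$. Therefore the join of this dip is $p+\Be_i+\Be_{P'\setminus P'_{\ge k}}$, and these dips contribute $[P']_{p+\Be_i}$ to $\val(\ga)$. It remains to account for the wall $h$.

\emph{Case 1: $h\notin P$.} Then $P'=P$ and the color $i$ does not occur in $P$. The loop $\ga$ has one dip under $h$, consisting of all times except the peak, with join $p+\Be_P$. The required identity is $\om_i(p+\Be_P)[P]_{p+\Be_i}=\om_i(p)[P]_p$, which is Lemma \ref{lem:poset}(b).

\emph{Case 2: $h\in P$.} Put $E=P_h^+$, $F=P_h^-$, $Q=E\cup F$ and $D=E\cap F$. The color $i$ does not occur in $Q$. The peak cuts the dip under $h$ into two dips, with joins $p+\Be_E$ and $p+\Be_F$. So the required identity is
\begin{equation}\label{eq:peak}
\om_i(p+\Be_E)\,\om_i(p+\Be_F)\,[P']_{p+\Be_i}=\om_i(p)\,[P]_p.
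\end{equation}
Put $\pi=\prod_{k>h}\om_k(p+\Be_{P_{<k}})$. Computing with $\lfloor\,\cdot\,\rfloor$ we find
\[
[P']_{p+\Be_i}=[Q]_{p+\Be_i}\,\pi,\qquad [P]_p=\om_i(p+\Be_D)\,[Q]_p\,\pi.
\]
Thus \eqref{eq:peak} is Lemma \ref{lem:modular} multiplied by $\pi$.

(c) By Lemma \ref{lem:shortest}, flips and cancellations which fix the endpoints reduce $\ga_1$ to a constant path. By (a) and (b), $\val(\ga_1)$ is the product of the weights of the cancelled edges. The same moves reduce the concatenation to $\ga_2$.
\end{proof}

\subsection{Square roots}

Suppose that $\Lambda$ is a central subring of a ring $R$. Let $R[s]$ be the polynomial ring in central indeterminates $s_i(p)$, one for each edge. For a path $\ga$ let $s_\ga$ be the product of the indeterminates of its steps. We regard a monomial in the $s_i(p)$ as a finite multigraph, and call it \emph{even} if all its vertices have even degree.

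\begin{Proposition}\label{prp:roots}
There is a unique $R$-bimodule map $\phi:R[s]\to R$ which vanishes on the monomials that are not even and satisfies
\begin{equation}\label{eq:phi}
\phi(s_{\ga_1}\cdots s_{\ga_r})=\val(\ga_1)\cdots\val(\ga_r)
\end{equation}
for all loops $\ga_1,\ldots,\ga_r$, $r\ge0$. The ring
\[
\wt R=R[s]\big/\{f\in R[s]\mid \phi(fR[s])=0\}
\]
contains $R$. In $\wt R$ we have $s_\ga=\val(\ga)$ for every loop $\ga$, and
\begin{equation}\label{eq:srels}
s_i(p)^2=\om_i(p),\qquad s_i(p)s_j(p)=s_i(p+\Be_j)s_j(p+\Be_i)\quad(i\neq j).
\end{equation}
\end{Proposition}

\begin{proof}
To decompose an even multigraph into loops is to pair off the ends of edges at each vertex. Any two such pairings are connected by a sequence of changes, each of which pairs four ends at one vertex in a new way. Fix the pairing of all other ends. The four ends then belong to two closed paths $\ga_1,\ga_2$ based at that vertex. Their three pairings give the two loops $\ga_1,\ga_2$ separately, or their concatenation, or the concatenation of $\ga_1$ with the reverse of $\ga_2$. By Proposition \ref{prp:loops}(c), each of these contributes $\val(\ga_1)\val(\ga_2)$. So \eqref{eq:phi} defines $\phi$ unambiguously.

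The set by which we divide is an ideal, and it meets $R$ trivially since $\phi$ is the identity on $R$. For a loop $\ga$ and a monomial $m$ we have $\phi(s_\ga m)=\val(\ga)\phi(m)$, so $s_\ga=\val(\ga)$ in $\wt R$. Loops of length two give the first relation in \eqref{eq:srels}.

The monomial $s_i(p)s_j(p)m$ is even if and only if $s_i(p+\Be_j)s_j(p+\Be_i)m$ is even. In that case decompose the former so that one loop passes through $p+\Be_i,\,p,\,p+\Be_j$ along the two displayed edges. A flip gives a decomposition of the latter. By Proposition \ref{prp:loops}(a), $\phi$ takes the same value on both. This proves the second relation.
\end{proof}

\section{The consistency theorem}\label{sec:main}

\subsection{The equations}

Let $(R,\si,t)$ be any TGW datum. For a finite set $S\subseteq I$ and $i\notin S$ put
\[
\si_S=\prod_{j\in S}\si_j,\qquad t_S=\prod_{j\in S}t_j,\qquad \mu_{i,S}=\prod_{j\in S}\mu_{ij}\mu_{ji}.
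\]
We attach to the datum the following weight system with values in $Z(R)$:
\begin{equation}\label{eq:omega}
\om_i(p)=\chi_i(p)\,\si_{-p}(t_i),\qquad \chi_i(p)=\prod_{j>i}(\mu_{ij}\mu_{ji})^{p_j}.
\end{equation}
Applying $\si_{-p-\Be_S}$ to \eqref{eq:C} and multiplying by the unit $\prod_{i\in S}\chi_i(p)$ gives \eqref{eq:B} at $p$. Thus $\om$ is balanced if and only if all the equations \eqref{eq:C} hold.

\begin{Lemma}\label{lem:kernel}
For every finite $S\subseteq I$ and $i\notin S$,
\[
\si_i(t_it_S)-\mu_{i,S}\,\si_i\si_S^{-1}(t_i)\,t_S\in\ker\rho.
\]
\end{Lemma}

\begin{proof}
Write $S=\{j_1,\ldots,j_r\}$, $x=X_{j_1}\cdots X_{j_r}$ and $y=Y_{j_1}\cdots Y_{j_r}$. In the product $yx$, move $X_{j_1}$ to the left until it meets $Y_{j_1}$. By induction we get $yx=c\,t_S$ in $\CC$ with $c\in\K^\times$. By \eqref{eq:rel3},
\[
X_i\,yx\,Y_i=\mu_{i,S}\;y\,X_iY_i\,x.
\]
The left hand side is $c\,\si_i(t_St_i)$ and the right hand side is $c\,\mu_{i,S}\,\si_S^{-1}\si_i(t_i)\,t_S$.
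\end{proof}

\subsection{The criterion}

In the rest of this section we fix $\nu_{ij}=\nu_{ji}\in\K$ with $\nu_{ij}^2=\mu_{ij}\mu_{ji}$. Such scalars exist if $\K$ is an algebraically closed field or if $\mu$ is symmetric. Remark \ref{rem:scalars} covers the other cases.

Put $q_{ij}=\nu_{ij}\mu_{ij}^{-1}$, so that $q_{ij}q_{ji}=1$. If $\wt R$ is an algebra with commuting automorphisms $\si_i$, let $\wt R\ast L$ be the crossed product generated over $\wt R$ by invertible elements $u_i$ with
\[
u_ir=\si_i(r)u_i\quad(r\in\wt R),\qquad u_iu_j=q_{ij}u_ju_i\quad(i\neq j).
\]
It is $L$-graded, and free over $\wt R$ on the ordered monomials $u_g=\prod u_i^{g_i}$.

\begin{Theorem}\label{thm:main}
For any TGW datum $(R,\si,t)$ the following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $(R,\si,t)$ is $\mu$-consistent;
\item \eqref{eq:C} holds for every finite $S\subseteq I$ with $|S|\ge2$;
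\item There is a TGW datum $(\wt R,\si,s)$, where $\wt R\supseteq R$ and the automorphisms extend the given ones, such that
\begin{equation}\label{eq:sqrt}
s_i^2=t_i,\qquad \si_i\si_j(s_is_j)=\nu_{ij}\,\si_i(s_i)\si_j(s_j)\quad(i\neq j).
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii): The elements in Lemma \ref{lem:kernel} vanish. Applying $\si_S$ to them gives
\[
\si_{S\cup\{i\}}(t_{S\cup\{i\}})=\mu_{i,S}\,\si_i(t_i)\,\si_S(t_S),
\]
and \eqref{eq:C} follows by induction on $|S|$.

\noindent(ii)$\Rightarrow$(iii): The weight system \eqref{eq:omega} is balanced. Let $\wt R$ be the ring from Proposition \ref{prp:roots}. Put $\la_i(p)=\prod_{j>i}\nu_{ij}^{p_j}$, so that $\la_i^2=\chi_i$. Extend the $\si_j$ to commuting automorphisms of $R[s]$ by
\[
\si_j\big(s_i(p)\big)=\la_i(\Be_j)\,s_i(p-\Be_j).
\]
By \eqref{eq:omega} we have $\si_j(\om_i(p))=\la_i(\Be_j)^2\,\om_i(p-\Be_j)$. A loop has twice as many steps as dips of each color. Hence $\phi\circ\si_j=\si_j\circ\phi$, and the $\si_j$ descend to automorphisms of $\wt R$.

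Put $s_i=s_i(0)$. Then $s_i^2=t_i$ and $s_i(p)=\la_i(p)\si_{-p}(s_i)$. The second relation in \eqref{eq:srels} at $p=0$ reads $s_is_j=\nu_{ij}\si_j^{-1}(s_i)\si_i^{-1}(s_j)$. Applying $\si_i\si_j$ gives \eqref{eq:sqrt}.

\noindent(iii)$\Rightarrow$(i): We claim that there is a graded homomorphism
\begin{equation}\label{eq:psi}
\psi:\CC\longrightarrow\wt R\ast L,\qquad r\mapsto r,\quad X_i\mapsto u_is_i,\quad Y_i\mapsto s_iu_i^{-1}.
\end{equation}
Relations \eqref{eq:rel1} and \eqref{eq:rel2} are preserved because $s_i$ is central in $\wt R$ and $s_i^2=t_i$. For $i\neq j$ we have
\begin{align*}
u_is_i\cdot s_ju_j^{-1}&=\si_i(s_is_j)\,u_iu_j^{-1},\\
s_ju_j^{-1}\cdot u_is_i&=q_{ij}\,s_j\,\si_j^{-1}\si_i(s_i)\,u_iu_j^{-1}.
\end{align*}
By \eqref{eq:sqrt}, the first line is $\nu_{ij}q_{ij}^{-1}=\mu_{ij}$ times the second. This proves the claim. Since $\psi\circ\rho$ is injective, so is $\rho$.
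\end{proof}

\begin{Remark}\label{rem:scalars}
The equivalence (i)$\Leftrightarrow$(ii) holds over any $\K$. The proof of (i)$\Rightarrow$(ii) did not use $\nu$. For the converse, adjoin the $\nu_{ij}$ to $\K$ formally. The resulting ring $\K'$ is a free $\K$-module with a basis containing $1$, so $R$ embeds in $R\otimes_\K\K'$. The extended datum satisfies (ii), hence is consistent, and therefore so is the original one.
\end{Remark}

\begin{Example}
If $\si_j(t_i)=t_i$ and $\mu_{ij}\mu_{ji}=1$ for all $i\neq j$, then every equation \eqref{eq:C} holds trivially. This is the case for the Clifford/Weyl superalgebras of \cite[Sec.~3]{HS18}.
\end{Example}

\subsection{The embedding and the graded support}

\begin{Theorem}\label{thm:embedding}
Let $\CA$ be a consistent TGW algebra and let $\wt R$ be the ring constructed in the proof of Theorem \ref{thm:main}. Then $\ker\psi=\CI$. Thus $\CA$ is isomorphic to the subalgebra of $\wt R\ast L$ generated by $R$ and the elements $u_is_i$, $s_iu_i^{-1}$.
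\end{Theorem}

\begin{proof}
The kernel of $\psi$ is graded and meets $\CC_0=R$ trivially, so it lies in $\CI$.

For the converse, note that $s_iu_p=u_p\la_i(p)^{-1}s_i(p)$. By induction on the length, a monic monomial $b$ of degree $g$ with path $\ga$ satisfies
\begin{equation}\label{eq:monomial}
\psi(b)=c\,u_gs_\ga,\qquad c\in\K^\times.
\end{equation}
Let $a\in\CC_g$ be such that $ba=0$ for all monic monomials $b$ of degree $-g$. Every $a\in\CI_g$ has this property. Write $\psi(a)=u_g\al$, where $\al$ is an $R$-linear combination of monomials $s_\ga$ for paths $\ga$ from $0$ to $g$. Applying $\psi$ to the equations $ba=0$ gives $s_{\ga'}\al=0$ in $\wt R$ for every path $\ga'$ from $g$ to $0$.

Now regard $\al$ as a polynomial and let $m$ be any monomial in the $s_i(p)$. If no $s_\ga m$ is even, then $\phi(\al m)=0$. Otherwise the vertices of odd degree in $m$ are exactly $0$ and $g$, or there are none and $g=0$. Then $m=s_{\ga'}m'$ for a path $\ga'$ from $g$ to $0$, and $\phi(\al m)=\phi(s_{\ga'}\al m')=0$. By the definition of $\wt R$ we conclude that $\al=0$. Hence $\psi(a)=0$.
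\end{proof}

Let $\Supp(\CA)=\{g\in L\mid\CA_g\neq0\}$. If $R$ is commutative and $\mu$ is symmetric, then $\CA$ has an involution $\ast$ which fixes $R$ and interchanges $X_i$ and $Y_i$. Parts (b) and (c) below generalize Section 4.3 and Lemma 4.5 of \cite{HS18}.

\begin{Corollary}\label{cor:support}
Let $\CA$ be a consistent TGW algebra.
\begin{enumerate}[{\rm (a)}]
\item A monic monomial of degree zero with loop $\ga$ equals $c\val(\ga)$ for some $c\in\K^\times$. If all $\mu_{ij}=1$, one can take $c=1$.
\item $g\in\Supp(\CA)$ if and only if some loop made of a shortest path from $0$ to $g$ and a shortest path back has nonzero value. If $Z(R)$ is reduced, this holds if and only if the product of the weights along some shortest path from $0$ to $g$ is nonzero.
\item If $R$ is commutative and reduced and $\mu$ is symmetric, then $a^\ast a\neq0$ for every nonzero homogeneous $a\in\CA$.
\end{enumerate}
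\end{Corollary}

\begin{proof}
(a) Combine \eqref{eq:monomial} with $s_\ga=\val(\ga)$. If all $\mu_{ij}=1$, choose $\nu_{ij}=1$.

(b) By the preceding proof, $a\in\CA_g$ vanishes if and only if $\CA_{-g}a=0$ (compare \cite[Cor.~3.3]{HO}). The first claim now follows from (a) and Lemma \ref{lem:shortest}. For the second, $\val(\ga)^2=s_\ga^2$ is the product of all weights along $\ga$. Moreover, a path followed by its reverse has as its value the product of the weights along the path.

(c) Choose $\nu=\mu$. Then $\wt R$ is commutative and the $u_i$ commute. If $\psi(a)=u_g\al$, then $\psi(a^\ast)=\al u_{-g}$, so $a^\ast a=\al^2$. Suppose this is zero. For $b\in\CA_{-g}$ write $\psi(b)=\be u_{-g}$. Then $(ba)^2=\be^2\al^2=0$, so $ba=0$. Hence $a=0$.
\end{proof}

\section{Independence of the equations}\label{sec:sharp}

\subsection{Regular data and reduced rings}

\begin{Lemma}\label{lem:units}
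Let $\om$ be a weight system in which each weight is zero or invertible, and which satisfies \eqref{eq:B} for $|S|=2$.
\begin{enumerate}[{\rm (a)}]
\item For each cube, either both sides of \eqref{eq:B} vanish or all its edges have invertible weights.
\item For $S=\{i,j,k\}$ and a cube with invertible weights, \eqref{eq:B} at $p$ is equivalent to
\begin{equation}\label{eq:ternary}
\om_i(p)\,\om_i(p+\Be_j+\Be_k)=\om_i(p+\Be_j)\,\om_i(p+\Be_k).
\end{equation}
\item If \eqref{eq:B} also holds for $|S|=3$, then $\om$ is balanced.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Suppose the left hand side is nonzero, so that all $\om_i(p)$, $i\in S$, are invertible. The binary equations and induction on $|J|$ show that $\om_i(p+\Be_J)$ is invertible for all $J\subseteq S\setminus\{i\}$. If the right hand side is nonzero, argue downwards from $p+\Be_S$.

(b) Put $r_{ij}(x)=\om_i(x+\Be_j)/\om_i(x)$. The binary equations say that $r_{ij}(x)r_{ji}(x)=1$. The quotient of the right hand side of \eqref{eq:B} by the left is
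\[
r_{ij}(p)\,r_{ik}(p+\Be_j)\cdot r_{ji}(p)\,r_{jk}(p+\Be_i)\cdot r_{ki}(p)\,r_{kj}(p+\Be_i)=\frac{r_{ik}(p+\Be_j)}{r_{ik}(p)}.
\]
This equals $1$ exactly when \eqref{eq:ternary} holds.

(c) By (a) we need only consider a cube with invertible weights. By (b), $r_{ik}(p+\Be_J)$ is independent of $J\subseteq S\setminus\{i,k\}$. So the quotient of the two sides of \eqref{eq:B} is $\prod_{i\neq k}r_{ik}(p)=1$.
\end{proof}

\begin{Theorem}\label{thm:reduced}
Suppose that $(R,\si,t)$ is regular or that $Z(R)$ is reduced. Then the datum is $\mu$-consistent if and only if \eqref{eq:C} holds for $|S|=2$ and $|S|=3$. In both cases the equations \eqref{eq:FH} are sufficient, and in the regular case they are necessary.
\end{Theorem}

\begin{proof}
In the regular case the weights \eqref{eq:omega} are invertible in the total ring of fractions of $Z(R)$. In the reduced case $Z(R)$ embeds in a product of fields, and we work in each factor. Equation \eqref{eq:ternary} is a translate of \eqref{eq:FH3}, up to a unit. All the claims now follow from Lemma \ref{lem:units} and Theorem \ref{thm:main}.
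\end{proof}

This recovers Theorem \ref{thm:FH}. It also settles the case of smooth function coefficients, which is mentioned in \cite{HR}.

\begin{Example}[Equation \eqref{eq:FH3} is not necessary]
Let $\K$ be a field and let $R=\K^4$, with primitive idempotents $\delta_a$, $a\in\Z/4\Z$. For $i=1,2,3$ put $\si_i(\delta_a)=\delta_{a+1}$ and $t_i=\delta_i$, and let all $\mu_{ij}=1$. Both sides of every equation \eqref{eq:C} with $|S|\ge2$ vanish, so the datum is consistent. In fact $\CA$ is the algebra of $4\times4$ matrices, with $X_i=E_{i+1,i}$ and $Y_i=E_{i,i+1}$. However, $\si_1\si_3(t_2)t_2=0$ while $\si_1(t_2)\si_3(t_2)=\delta_3$.
\end{Example}

\subsection{No equation can be omitted}

\begin{Theorem}\label{thm:independent}
Let $\K$ be a field, let all $\mu_{ij}=1$, and let $S\subseteq I$ be finite with $|S|\ge2$. There is a TGW datum, with $R$ commutative and finite-dimensional, which satisfies \eqref{eq:FH3} and $(\mathrm{C}_T)$ for all $T\neq S$, but not \eqref{eq:C}. In particular, the equations \eqref{eq:FH} do not imply consistency in rank at least three.
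\end{Theorem}

\begin{proof}
Let $\Lambda_0$ be the commutative algebra with generators $z_{J,i}$, for $i\in S$ and $J\subseteq S\setminus\{i\}$, and relations $z_{J,i}z_{J',i}=0$ for all $i,J,J'$. It has a basis of monomials containing at most one generator for each $i$. For disjoint $J,T\subseteq S$ put
\[
d_{J,T}=\prod_{i\in T}z_{J,i}-\prod_{i\in T}z_{J\cup(T\setminus\{i\}),\,i}.
\]
Let $\Lambda$ be the quotient of $\Lambda_0$ by all $d_{J,T}$ with $T\neq S$. We claim that $d_{\emptyset,S}\neq0$ in $\Lambda$.

A simple graph $G$ with vertex set $S$ determines a basis monomial $z_G=\prod_{i\in S}z_{N(i),i}$, where $N(i)$ is the set of neighbors of $i$. Let $\ell:\Lambda_0\to\K$ be the linear map which is $1$ on $z_G$ for connected $G$, and $0$ on all other basis monomials. Then $\ell(d_{\emptyset,S})=-1$. It suffices to show that $\ell(m\,d_{J,T})=0$ for every monomial $m$ and every nonempty $T\neq S$.

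This is clear unless one of the two terms of $m\,d_{J,T}$ comes from a graph. In that case both do, and $m\,d_{J,T}=z_G-z_{G'}$. Here each vertex of $T$ has neighborhood $J$ in $G$, and $G'$ is obtained from $G$ by joining all pairs in $T$. If $J\neq\emptyset$, the two graphs have the same connected components. If $J=\emptyset$, no edge leaves $T$ in either graph, so both are disconnected. This proves the claim.

Let $R$ be the algebra of functions $(\Z/2\Z)^S\to\Lambda$. For $i\in S$ put $(\si_if)(p)=f(p-\Be_i)$. Let $t_i$ take the value $z_{J,i}$ at $\Be_J$ if $i\notin J$, and the value $0$ if $i\in J$. For $i\notin S$ let $\si_i$ be the identity and $t_i=0$.

The product of any two translates of $t_i$ is zero, so \eqref{eq:FH3} holds. If $T\not\subseteq S$, both sides of $(\mathrm{C}_T)$ vanish. If $T\subseteq S$, evaluate the difference of the two sides at $\Be_J+\Be_T$. The result is $0$ if $J$ meets $T$, and $d_{J,T}$ otherwise. So $(\mathrm{C}_T)$ holds for $T\neq S$ and fails for $T=S$.
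\end{proof}

\section{Nontriviality}\label{sec:nontrivial}

An inconsistent datum may still define a nonzero algebra. We now determine all prime ideals containing $\ker\rho$, for an arbitrary datum. Only the binary and ternary equations are involved.

Let $\om$ be the weight system \eqref{eq:omega} and let $\Fp$ be a prime ideal of $R$. Let $\Gamma_\Fp\subseteq L$ be the set of points which can be reached from $0$ along edges whose weights are not in $\Fp$. Call an edge \emph{open} if its weight is not in $\Fp$ and its endpoints lie in $\Gamma_\Fp$. Define $\om^\Fp_i(p)$ to be the image of $\om_i(p)$ in $R/\Fp$ if $(p,i)$ is open, and $0$ otherwise. This weight system takes values in the center of $R/\Fp$, which is a domain. So Lemma \ref{lem:units} applies to it over the field of fractions.

\begin{Theorem}\label{thm:nontrivial}
For any TGW datum and any prime ideal $\Fp$ of $R$, the following statements are equivalent.
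\begin{enumerate}[{\rm (i)}]
\item $\ker\rho\subseteq\Fp$;
\item $\om^\Fp$ satisfies \eqref{eq:B} for $|S|=2$ and $|S|=3$, at all points of $L$.
\end{enumerate}
Consequently, $\CA_\mu(R,\si,t)\neq0$ if and only if {\rm (ii)} holds for some maximal ideal $\Fp$.
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii): If $r\in\ker\rho$, the products $Y_irX_i$ and $X_irY_i$ show that $\si_i^{-1}(r)t_i$ and $\si_i(rt_i)$ lie in $\ker\rho$. A central element outside $\Fp$ is not a zero-divisor modulo $\Fp$. So if $\om_i(p)\notin\Fp$, then $\si_{-p}(\ker\rho)\subseteq\Fp$ if and only if $\si_{-p-\Be_i}(\ker\rho)\subseteq\Fp$. It follows that $\si_{-p}(\ker\rho)\subseteq\Fp$ for all $p\in\Gamma_\Fp$. Applying $\si_{-p-\Be_i}$ to Lemma \ref{lem:kernel} we obtain
\begin{equation}\label{eq:congruence}
\om_i(p)\prod_{j\in S}\om_j(p)\equiv\om_i(p+\Be_S)\prod_{j\in S}\om_j(p+\Be_i)\pmod\Fp
\end{equation}
whenever $i\notin S$ and $p+\Be_i\in\Gamma_\Fp$.

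Consider the square with lowest vertex $p$ and colors $i,j$. If one side of the binary equation for $\om^\Fp$ is nonzero, then $p+\Be_i\in\Gamma_\Fp$. By \eqref{eq:congruence} with $S=\{j\}$, all four edges are open and the equation holds.

Next consider a cube with colors $i,j,k$. By Lemma \ref{lem:units}(a) we may assume that all its edges are open. The ternary equation then follows from \eqref{eq:congruence} with $S=\{j,k\}$, together with the binary equation for $j,k$ at $p+\Be_i$.

\noindent(ii)$\Rightarrow$(i): By Lemma \ref{lem:units}(c), $\om^\Fp$ is balanced. Let $D$ be the ring which Proposition \ref{prp:roots} attaches to $R/\Fp$ and $\om^\Fp$. Let $M$ be the free right $D$-module with basis $\{v_p\mid p\in\Gamma_\Fp\}$. Put
\[
\al_i(p)=\prod_{j>i}\mu_{ij}^{-p_j},\qquad\be_i(p)=\prod_{j>i}\mu_{ji}^{-p_j}.
\]
Define $D$-linear operators on $M$ by $r\,v_p=v_p\,(\si_{-p}(r)+\Fp)$ for $r\in R$, and by
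\[
X_i\,v_p=v_{p+\Be_i}\,\al_i(p)s_i(p),\qquad Y_i\,v_{p+\Be_i}=v_p\,\be_i(p)s_i(p)
\]
if $(p,i)$ is open. On all other basis vectors $X_i$ and $Y_i$ act by zero.

Relation \eqref{eq:rel1} is clear. Relation \eqref{eq:rel2} holds because $\al_i\be_i=\chi_i^{-1}$, and because an edge which meets $\Gamma_\Fp$ and is not open has its weight in $\Fp$. To check \eqref{eq:rel3}, apply both sides to $v_{p+\Be_j}$. By the binary equation, the edges $(p,i)$, $(p,j)$ are both open if and only if $(p+\Be_j,i)$, $(p+\Be_i,j)$ are both open. If they are not, both sides give zero. If they are, the relation follows from \eqref{eq:srels} and $\al_i(\Be_j)\be_j(\Be_i)=\mu_{ij}^{-1}$.

Thus $M$ is a $\CC$-module. The annihilator of $v_0$ in $R$ is $\Fp$, since $R/\Fp$ embeds in $D$. Hence $\ker\rho\subseteq\Fp$.

The last assertion holds because $\CA\neq0$ if and only if $\ker\rho$ is a proper ideal.
\end{proof}

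\begin{Example}
Let $\K$ be a field of characteristic zero, $R=\K[u]$, $\si_1(u)=\si_2(u)=u-1$, $t_1=t_2=u(u+1)$ and $\mu_{12}=\mu_{21}=1$. This regular datum violates \eqref{eq:FH2}. For $\Fp=(u)$ there is no open edge, so $\om^\Fp=0$ and $\CA\neq0$.
\end{Example}

\section{Open problems}

\begin{Problem}
For an inconsistent datum, Theorem \ref{thm:nontrivial} determines the prime radical of $\ker\rho$. Find an economical set of generators of $\ker\rho$ itself.
\end{Problem}

\begin{Problem}
Extend Theorem \ref{thm:main} to the TGW algebras with non-commuting automorphisms introduced in \cite{HS16}.
\end{Problem}

\begin{Problem}
Classify the solutions of the equations \eqref{eq:C} over the rings $R^\pm_{p|q}$ of \cite{HS18}, in analogy with the classification over polynomial rings in \cite{HR}.
\end{Problem}

\begin{thebibliography}{99}

\bibitem{Bav} V.~V. Bavula, \emph{Generalized Weyl algebras and their representations}, Algebra i Analiz 4 (1992), 75--97.

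\bibitem{Don} R.~G. Donnelly, \emph{Finite diamond-colored modular and distributive lattices with applications to combinatorial Lie representation theory}, arXiv:1812.04434.

\bibitem{FH} V.~Futorny and J.~T. Hartwig, \emph{On the consistency of twisted generalized Weyl algebras}, Proc. Amer. Math. Soc. 140 (2012), 3349--3363; arXiv:1103.4374.

\bibitem{H06} J.~T. Hartwig, \emph{Locally finite simple weight modules over twisted generalized Weyl algebras}, J. Algebra 303 (2006), 42--76.

\bibitem{H16} J.~T. Hartwig, \emph{Noncommutative fiber products and lattice models}, arXiv:1612.08125.

\bibitem{H17} J.~T. Hartwig, \emph{Unitarizability of weight modules over noncommutative Kleinian fiber products}, arXiv:1702.08168.

\bibitem{HO} J.~T. Hartwig and J.~\"Oinert, \emph{Simplicity and maximal commutative subalgebras of twisted generalized Weyl algebras}, J. Algebra 373 (2013), 312--339.

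\bibitem{HR} J.~T. Hartwig and D.~Rosso, \emph{Classification of twisted generalized Weyl algebras over polynomial rings}, arXiv:1903.12105.

\bibitem{HS16} J.~T. Hartwig and V.~Serganova, \emph{Twisted generalized Weyl algebras and primitive quotients of enveloping algebras}, Algebr. Represent. Theory 19 (2016); arXiv:1504.05361.

\bibitem{HS18} J.~T. Hartwig and V.~Serganova, \emph{Clifford and Weyl superalgebras and spinor representations}, arXiv preprint, July 2018.

\bibitem{MPT} V.~Mazorchuk, M.~Ponomarenko and L.~Turowska, \emph{Some associative algebras related to $U(\mathfrak g)$ and twisted generalized Weyl algebras}, Math. Scand. 92 (2003), 5--30.

\bibitem{MT99} V.~Mazorchuk and L.~Turowska, \emph{Simple weight modules over twisted generalized Weyl algebras}, Comm. Algebra 27 (1999), 2613--2625.

\bibitem{MT02} V.~Mazorchuk and L.~Turowska, \emph{$\ast$-Representations of twisted generalized Weyl constructions}, Algebr. Represent. Theory 5 (2002), 163--186.

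\end{thebibliography}
\end{document}
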